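\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conclusion}[theorem]{Conclusion}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{explanation}[theorem]{Explanation}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\ZF}{{\rm ZF}}
\newcommand{\ZFC}{{\rm ZFC}}
\newcommand{\AC}{{\rm AC}}
\newcommand{\DC}{{\rm DC}}
\newcommand{\Ax}{{\rm Ax}}
\newcommand{\HOD}{{\rm HOD}}
\newcommand{\OD}{{\rm OD}}
\newcommand{\Ord}{{\rm Ord}}
\newcommand{\hrtg}{{\rm hrtg}}
\newcommand{\otp}{{\rm otp}}
\newcommand{\cf}{{\rm cf}}
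\newcommand{\rk}{{\rm rk}}
\newcommand{\pr}{{\rm pr}}
\newcommand{\cl}{{c\ell}}
\newcommand{\cP}{{\mathscr P}}
\newcommand{\cF}{{\mathscr F}}
\newcommand{\cG}{{\mathscr G}}
\newcommand{\cH}{{\mathscr H}}
\newcommand{\cU}{{\mathscr U}}
\newcommand{\bbB}{{\mathbb B}}
\newcommand{\bbQ}{{\mathbb Q}}

\begin{document}

\title[pcf without dependent choice]{pcf without dependent choice:\\
where choice can first fail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03E25, 03E35; Secondary 03E04, 03E55}
\keywords{set theory, weak axiom of choice, singular cardinals, pcf,
Galvin--Hajnal rank}

\begin{abstract}
Shelah proved in $\ZF+\DC$ that the axiom of choice cannot fail for the
first time at a singular cardinal $\mu$ of uncountable cofinality: if the
bounded subsets of $\mu$ can be listed in order type $\mu$, then $\cP(\mu)$
can be well ordered. We show that this is not a theorem of $\ZF$. From a
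supercompact cardinal and a strongly compact $\lambda$ above it we build a
model in which choice first fails at such a $\mu$. In the model the countable
subsets of every ordinal are well orderable, and choice holds for all
families indexed by an ordinal below $\lambda$. In the other direction, $\ZF$
alone proves that the first failure cannot occur at $\aleph_{\omega_1}$, or
at any $\mu<\aleph_\mu$ of this kind, and that $\mu^+$ is regular and not
measurable even when it does occur.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\bigskip

\noindent \S0 \quad Introduction

\S(0A) \quad Background, aims and results

\S(0B) \quad Preliminaries
\medskip

\noindent \S1 \quad What $\ZF$ proves
\begin{enumerate}
\item[] [If choice holds below $\mu$, then $\cP(\mu)$ is well orderable
exactly when the Galvin--Hajnal rank exists (\ref{equiv}). This is so unless
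power sets below $\mu$ are very large (\ref{gh}). In all cases $\mu^+$ is
regular and not measurable (\ref{succ}).]
\end{enumerate}
\medskip

\noindent \S2 \quad Towers of ultrapowers
\begin{enumerate}
\item[] [We amalgamate ultrapowers of a complete Boolean algebra
(\ref{amalg}). A generic tower of them gives a model of $\ZF$ with
$\AC_\nu$ for all $\nu<\lambda$, whose sets of ordinals we know
(\ref{model}).]
\end{enumerate}
\medskip

\noindent \S3 \quad The first failure
\begin{enumerate}
\item[] [We choose the algebra and prove the main theorem, \ref{main}.]
\end{enumerate}
\medskip

\noindent \S4 \quad Concluding remarks
\begin{enumerate}
\item[] [A proper class of regular cardinals from $\Ax_4$ without $\DC$
(\ref{reg}), and open questions.]
\end{enumerate}

\section{Introduction}

\subsection*{(0A) Background, aims and results}

By Silver's theorem, a singular cardinal of uncountable cofinality is never
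the first place where GCH fails. In the presence of dependent choice, $\DC$,
the axiom of choice has the same property. Let us write
\begin{enumerate}
\item[$\oplus_\mu$] $\mu>\cf(\mu)>\aleph_0$, and the bounded subsets of the
cardinal $\mu$ can be listed in order type $\mu$.
\end{enumerate}
We say that \emph{choice first fails at} $\mu$ when $\oplus_\mu$ holds and
$\cP(\mu)$ is not well orderable.

\begin{theorem}[Shelah]\label{sh1}
{\rm [$\ZF+\DC$]} If $\oplus_\mu$ holds then $\cP(\mu)$ is well orderable,
and $\mu^+$ is regular and not measurable.
\end{theorem}

This is \cite[4.6]{Sh:497}. The first assertion is proved again in
\cite[\S3]{Sh:835}, where it is presented as confirming a conjecture of
Woodin. For countable cofinality the theorem is false, by Apter and Magidor
\cite{ApMg}. In \cite{Sh:835} it becomes part of a general theory, based on
$\DC$ and the axiom $\Ax_4$, which says that $[\lambda]^{\aleph_0}$ is well
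orderable for every $\lambda$. Among the main results there are the
following.

\begin{theorem}[Shelah]\label{sh2}
{\rm [$\ZF+\DC+\Ax_4$]}

\noindent 1) There is a proper class of regular cardinals.

\noindent 2) For all $\kappa$ and $\mu$ there is a family of well ordered
sets of partial functions, indexed by a set ${\rm Fil}^4_{\aleph_1}(\kappa)$
that depends only on $\kappa$, such that every $f\in{}^\kappa\mu$ is a union
of countably many of these partial functions.

\noindent 3) If $\cP(\cP(\kappa))$ is well orderable then so is
$[\mu]^\kappa$, for every $\mu$.
\end{theorem}

The theory was developed further in \cite{LrSh:925} and \cite{Sh:1005}. The
models of Fernengel and Koepke \cite{FeKo}, in which $\cP(\mu)$ behaves
freely at singular cardinals, satisfy $\DC$, so by \ref{sh1} choice never
first fails in them in our sense. Under $\ZFC$, Shelah's argument has become
a tool for studying $\HOD$; see \cite{CFMRS}, \cite{GoPo}, \cite{BCGHP}.

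The main use of $\DC$ in \ref{sh1} and \ref{sh2} is to make the
Galvin--Hajnal rank \cite{GH} well defined. This looks like a mere
convenience. Under $\oplus_\mu$, all countable sequences from $\mu$ and all
filters on $\cf(\mu)$ already lie in one inner model of $\ZFC$. Our main
theorem says that it is not a convenience: without $\DC$, the analogue of
Silver's theorem for choice is false.

\begin{theorem}\label{main}
{\rm [$\ZFC$]} Let $\kappa<\mu<\lambda$, where $\kappa$ is regular and
uncountable, $\mu$ is supercompact and $\lambda$ is strongly compact. Then
some generic extension has an inner model $N$ of $\ZF$ in which:
\begin{enumerate}
\item[(a)] $\oplus_\mu$ holds, $\cf(\mu)=\kappa$, and $\lambda$ is a regular
cardinal;
\item[(b)] $\cP(\mu)$ is not well orderable;
\item[(c)] $\Ax_4$ holds;
\item[(d)] $\AC_\nu$ holds for every $\nu<\lambda$;
\item[(e)] for no uniform filter $D$ on $\kappa$ is $<_D$ well founded on
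${}^\kappa\mu$.
\end{enumerate}
\end{theorem}

Thus \ref{sh1}, \ref{sh2}(2) and \ref{sh2}(3) all fail if $\DC$ is dropped,
and even if it is replaced by choice for families indexed by ordinals far
above $\mu$ (see \ref{conseq}). Some bound is necessary in clause (d),
since Jensen showed that $\AC_\nu$ for all $\nu$ implies $\DC$; see
\cite[Ch.~8]{Je73}. We know of no earlier model in which choice first fails
at a singular cardinal of uncountable cofinality.

The second aim of the paper is to find what survives in $\ZF$. The answer
depends on cardinal arithmetic below $\mu$.

\begin{theorem}\label{zf}
{\rm [$\ZF$]}

\noindent 1) Assume $\oplus_\mu$. If $2^\nu<\nu^{+\nu}$ for stationarily
many cardinals $\nu<\mu$, then $\cP(\mu)$ is well orderable. In particular
choice cannot first fail at $\aleph_{\omega_1}$, or at any $\mu<\aleph_\mu$.

\noindent 2) Assume $\oplus_\mu$. Then $\mu^+$ is regular and not
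measurable.

\noindent 3) $\Ax_4$ implies that there is a proper class of regular
cardinals.
\end{theorem}

The three parts are \ref{gh}, \ref{succ} and \ref{reg}. By part (1), a first
failure yields an inner model of $\ZFC$ in which the singular cardinals
hypothesis fails. So some large cardinal assumption is needed in \ref{main}.

\begin{explanation}
We start from a model $M$ of $\ZFC$ and an algebra $\bbB$ which adds
$\lambda$ subsets of $\mu$ but no bounded ones. In the extension by $\bbB$
the new sets are definable from their ranks, as in the proof of \ref{sh1}.
To destroy this definability we keep adding sets. An ultrapower of $\bbB$ by
a $\lambda$-complete ultrafilter adds further subsets of $\mu$ and still no
bounded ones. Strong compactness lets us amalgamate fewer than $\lambda$ such
ultrapowers over a common one, while keeping prescribed conditions
compatible.

We then force an $\omega$-tower of ultrapowers, with generic filters on them,
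and forget the tower, keeping only the set of all its pieces. Amalgamating
two ultrapowers shows that each set of ordinals of the resulting model comes
from a single piece. Amalgamating $\nu$ of them gives $\AC_\nu$. New subsets
of $\mu$ appear cofinally in the tower, so $\cP(\mu)$ has no well ordering.

Ultrapowers of forcing notions by complete ultrafilters are familiar from the
study of cardinal invariants; see \cite{KTT}. Getting $\AC_\nu$ from wide
amalgamation while infinite chains have no bound is the pattern of Jensen's
model for $\AC_\nu$ without $\DC$ \cite[Ch.~8]{Je73}; compare \cite{Ki}.
\end{explanation}

\subsection*{(0B) Preliminaries}

\begin{convention}
1) We work in $\ZF$ unless more is stated. $\AC_\nu$ says that every
$\nu$-sequence of non-empty sets has a choice function. We write $\hrtg(Y)$
for the least non-zero ordinal onto which $Y$ cannot be mapped.

\noindent 2) Filters are proper. For a filter $D$ on $S$, the family of sets
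meeting every member of $D$ is $D^+$, and $D+A$ is the filter generated by
$D\cup\{A\}$. We write $f<_Dg$ when $\{i\in S:f(i)<g(i)\}\in D$.

\noindent 3) A filter on an unbounded set $S\subseteq\kappa$ is
\emph{uniform} if it contains $S\setminus i$ for every $i<\kappa$.

\noindent 4) A relation is \emph{well founded} if every non-empty set has a
minimal member. Without $\DC$ this is stronger than having no descending
sequence. On a well orderable set the two are equivalent.

\noindent 5) $\HOD_X$ is the class of sets hereditarily definable from
ordinals and $X$. It is a model of $\ZFC$.
\end{convention}

\begin{observation}\label{LX}
Assume $\oplus_\mu$, and let $\kappa=\cf(\mu)$. Let $X\subseteq\mu$ code a
list of the bounded subsets of $\mu$ and a cofinal $\kappa$-sequence in
$\mu$. Then:
\begin{enumerate}
\item[(a)] $L[X]$ contains every function between two ordinals below $\mu$,
so it is correct about cardinals and cofinalities up to $\mu$;
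\item[(b)] $2^\nu<\mu$ and $\cP(\cP(\nu))\subseteq L[X]$ for all $\nu<\mu$.
\end{enumerate}
In particular all filters on $\kappa$ belong to $L[X]$, and Fodor's lemma
holds at $\kappa$.
\end{observation}

\begin{proof}
Clause (a) follows by using a pairing function. For $\kappa\le\nu<\mu$, the
model $L[X]$ satisfies $2^\nu\le\mu$ and $\cf(2^\nu)>\kappa$, so
$2^\nu<\mu$. A subset of $\cP(\nu)$ is therefore coded by a bounded subset of
$\mu$.
\end{proof}

\section{What $\ZF$ proves}

Since ranks need not exist for all functions, we compute them inside
families on which they can be shown to exist.

\begin{hypothesis}
$\oplus_\mu$ holds, $\kappa$ and $X$ are as in \ref{LX}, and
$\langle\mu_i:i<\kappa\rangle\in L[X]$ is an increasing continuous sequence
of cardinals above $\kappa$ with limit $\mu$.
\end{hypothesis}

\begin{definition}
Let $S\subseteq\kappa$ be unbounded and $\cF\subseteq{}^S\mu$.

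\noindent 1) $\cF$ is \emph{separated} if any two distinct members agree only
on a bounded set. Then restriction to an unbounded subset of $S$ is
one-to-one on $\cF$.

\noindent 2) $\cF^*$ is the set of functions obtained by cutting $S$ into
finitely many pieces and following a member of $\cF$ on each piece. If $\cF$
is well orderable then so is $\cF^*$, since $\cP(S)$ is well orderable.
\end{definition}

The next claim is the rank argument of \cite{Sh:835}, in a form that needs
only finitely many choices at each step.

\begin{claim}\label{rank}
Let $\cF\subseteq{}^S\mu$ be separated and let $D$ be a uniform filter on
$S$. If $<_D$ is well founded on $\cF^*$, then $\cF$ has a well ordering,
uniformly definable from $\cF,D,X$.
\end{claim}

\begin{proof}
For $A\in D^+$ let $\rk_A(f)\in\Ord\cup\{\infty\}$ be the rank of $f$ in
$(\cF^*,<_{D+A})$. So $\rk_A(f)\ge\beta$ iff for each $\gamma<\beta$ there is
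$g\in\cF^*$ with $g<_{D+A}f$ and $\rk_A(g)\ge\gamma$. Put $\rk=\rk_S$. By
assumption its values are ordinals, and clearly $\rk\le\rk_A$.
\begin{enumerate}
\item[$(*)$] Let $A_1,A_2\in D^+$ be disjoint, with $A_1\cup A_2\in D$. If
$f_1,f_2\in\cF^*$ and $\rk_{A_\ell}(f_\ell)\ge\beta$ for $\ell=1,2$, then
$f=(f_1\rest A_1)\cup(f_2\rest(S\setminus A_1))$ satisfies $\rk(f)\ge\beta$.
\end{enumerate}
[Why? We use induction on $\beta$. Given $\gamma<\beta$, take
$g_\ell<_{D+A_\ell}f_\ell$ with $\rk_{A_\ell}(g_\ell)\ge\gamma$. Gluing them
in the same way gives $g<_Df$ with $\rk(g)\ge\gamma$.]

Let $J_f=\{A\in D^+:\rk_A(f)>\rk(f)\}$; this set belongs to $L[X]$. It
suffices to show that $f\mapsto(\rk(f),J_f)$ is one-to-one on $\cF$.

Suppose that $f\ne g$ are both sent to $(\alpha,J)$. Let
$A_1=\{i:f(i)<g(i)\}$ and $A_2=\{i:g(i)<f(i)\}$, so $A_1\cup A_2\in D$. If
$A_1\in D^+$, then $f<_{D+A_1}g$ and $\rk_{A_1}(f)\ge\alpha$, so
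$A_1\in J_g=J$. Likewise, if $A_2\in D^+$ then $A_2\in J$. If only one of the
two sets is in $D^+$, then it is in $D$; but no member of $D$ is in $J$. If
both are in $D^+$, then $(*)$ with $f_1=f_2=f$ gives $\rk(f)\ge\alpha+1$.
Either way we have a contradiction.
\end{proof}

\begin{claim}\label{union}
Let $\cF\subseteq{}^S\mu$ be separated.

\noindent 1) The union of a well ordered list of well orderable subfamilies
of $\cF$ is well orderable.

\noindent 2) Let $D$ be an $\aleph_1$-complete uniform filter on $S$. Suppose
that for each $f\in\cF$ the family
\[
\cF_f=\{g\in\cF:\{i:g(i)<f(i)\}\in D^+\}
\]
is well orderable. Then $\cF$ is well orderable.
\end{claim}

\begin{proof}
If $D$ is $\aleph_1$-complete then $<_D$ has no descending sequence. So it is
well founded on every well orderable set of functions.

1) The co-bounded filter on $S$ is $\aleph_1$-complete. So \ref{rank} gives
each subfamily in the list a well ordering which is uniformly definable from
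it. These combine into a well ordering of the union.

2) By \ref{rank} it is enough to find a $<_D$-minimal member in each
non-empty $Z\subseteq\cF^*$. Take $f\in Z$, glued from
$f_0,\dots,f_k\in\cF$, and assume that it is not minimal. The family
$\cG=\cF_{f_0}\cup\dots\cup\cF_{f_k}$ is well orderable. If $g\in\cF^*$ and
$g<_Df$, then every member of $\cF$ that $g$ follows on a piece in $D^+$
belongs to $\cG$. Hence $g$ is equal modulo $D$ to a member of $\cG^*$.

Consider the members of $\cG^*$ which are equal modulo $D$ to some $g\in Z$
with $g<_Df$. One of them is $<_D$-minimal among them, and the corresponding
$g$ is minimal in $Z$.
\end{proof}

For $B\subseteq\mu$, let $f_B(i)<2^{\mu_i}$ be the position of $B\cap\mu_i$
in the $<_{L[X]}$-first enumeration of $\cP(\mu_i)$ of length $2^{\mu_i}$. If
$B\ne B'$ then $f_B(i)\ne f_{B'}(i)$ for all large $i$.

\begin{conclusion}\label{equiv}
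The following are equivalent:
\begin{enumerate}
\item[(a)] $\cP(\mu)$ is well orderable;
\item[(b)] $[\mu]^\kappa$ is well orderable;
\item[(c)] $<_D$ is well founded on ${}^\kappa\mu$ for some uniform filter
$D$ on $\kappa$.
\end{enumerate}
\end{conclusion}

\begin{proof}
Clearly (a) implies (b). If (b) holds then ${}^\kappa\mu$ is well orderable,
so (c) holds for the co-bounded filter. If (c) holds, apply \ref{rank} to
$\{f_B:B\subseteq\mu\}$.
\end{proof}

We now follow the induction of Galvin and Hajnal \cite{GH}, with ``well
orderable'' in place of their bound on cardinality.

\begin{theorem}\label{gh}
If $2^{\mu_i}<\mu_i^{+\mu_i}$ for stationarily many $i<\kappa$, then
$\cP(\mu)$ is well orderable. In particular this holds if $\mu<\aleph_\mu$.
\end{theorem}

\begin{proof}
For the last sentence, if $\mu=\aleph_\delta$ and $\delta<\mu_i$, then
$2^{\mu_i}<\aleph_\delta\le\mu_i^{+\mu_i}$.

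Write $2^{\mu_i}=\mu_i^{+\varphi_*(i)}$. By Fodor's lemma there is a
stationary set $S_*$ of limit ordinals on which $\varphi_*$ is bounded below
$\mu$. Call $(S,\varphi)$ a \emph{pair} if $S\subseteq S_*$ is stationary and
$\varphi:S\to\Ord$ satisfies $\varphi\le\varphi_*$ on $S$. Every pair belongs
to $L[X]$. For stationary $A\subseteq S$, let $\|\varphi\|_A$ be the
Galvin--Hajnal rank of $\varphi\rest A$ modulo the club filter restricted to
$A$, computed in $L[X]$. We recall a standard $\ZFC$ fact (\cite{GH}, or
\cite[Ch.~24]{Je03}).
\begin{enumerate}
\item[$(*)_1$] The sets $A\subseteq S$ which are non-stationary or satisfy
$\|\varphi\|_A>\|\varphi\|_S$ form a proper $\aleph_1$-complete ideal. Every
$A\subseteq S$ outside this ideal has $\|\varphi\|_A=\|\varphi\|_S$.
\end{enumerate}
By \ref{LX} this holds in $V$ as well. We prove by induction on
$\|\varphi\|_S$:
\begin{enumerate}
\item[$(*)_2$] if $(S,\varphi)$ is a pair, then every separated
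$\cF\subseteq\prod_{i\in S}\mu_i^{+\varphi(i)}$ is well orderable.
\end{enumerate}
Let $D$ be the filter dual to the ideal in $(*)_1$, and fix $f\in\cF$. By
\ref{union}(2) it is enough to well order $\cF_f$. This family is the union
of the families
\[
\cG_A=\{g\in\cF:g(i)<f(i)\text{ for all }i\in A\},
\]
where $A$ ranges over the members of $D^+$ on which $\varphi$ is either
always zero or never zero. By \ref{union}(1) it is enough to well order each
$\cG_A$.

\smallskip\noindent
\underline{Case 1}: $\varphi$ is zero on $A$.

Each $g\in\cG_A$ has $g(i)<\mu_i$ on $A$. By Fodor's lemma, $g$ is bounded
below $\mu$ on some stationary $A'\subseteq A$, and then $g\rest A'\in L[X]$.
Send $g$ to the $<_{L[X]}$-first such restriction. This map is one-to-one
because $\cF$ is separated.

\smallskip\noindent
\underline{Case 2}: $\varphi$ is never zero on $A$.

For $i\in A$ let $\psi(i)<\varphi(i)$ be least with
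$|f(i)|\le\mu_i^{+\psi(i)}$, and let $e_i$ be the $<_{L[X]}$-first injection
of $f(i)$ into $\mu_i^{+\psi(i)}$. Then $(A,\psi)$ is a pair, and
$\|\psi\|_A<\|\varphi\|_A=\|\varphi\|_S$. The map
$g\mapsto\langle e_i(g(i)):i\in A\rangle$ takes $\cG_A$ one-to-one onto a
separated subfamily of $\prod_{i\in A}\mu_i^{+\psi(i)}$. That subfamily is
well orderable by the induction hypothesis.

\smallskip
This proves $(*)_2$. Now apply it to $(S_*,\varphi_*\rest S_*)$ and the
family $\{f_B\rest S_*:B\subseteq\mu\}$.
\end{proof}

For $\mu^+$ we use the closure operation of \cite{Sh:835}, in the form given
in \cite[\S(0B)]{Sh:1005}.

\begin{claim}\label{canon}
Let $D$ be a filter on $\kappa$ and $f\in{}^\kappa\mu$. Then some member of
the equivalence class $f/D$ is definable from $X$, $D$ and $f/D$.
\end{claim}

\begin{proof}
The countable subsets of $\mu$ are bounded, so they lie in $L[X]$. List them
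in the order $<_{L[X]}$ as $w_0,w_1,\dots,w_\xi,\dots$. For
$v\in[\mu]^{\aleph_0}$ let $\xi(v)$ be least such that $v\setminus w_{\xi(v)}$
is finite. For $u\subseteq\mu$ put
\[
\cl(u)=u\cup\bigcup\{w_{\xi(v)}:v\in[u]^{\aleph_0}\}.
\]
This operation is monotone, and $|\cl(u)|\le2^\kappa<\mu$ when $|u|\le\kappa$.
So the set $E=\bigcap_{Z\in D}\cl(f[Z])$ depends only on $f/D$, and has order
type below $\mu$.
\begin{enumerate}
\item[$(*)$] $f[Z]\subseteq E$ for some $Z\in D$.
\end{enumerate}
[Why? Suppose not. As $D$ is well orderable, we can choose a decreasing
sequence of sets $Z_n\in D$ and ordinals
$\beta_n\in f[Z_n]\setminus\cl(f[Z_{n+1}])$. The $\beta_n$ are distinct. Let
$v=\{\beta_n:n<\omega\}$. The set $\{\beta_m:m>n\}$ is included in
$f[Z_{n+1}]$, and $\xi(\cdot)$ takes the same value on it as on $v$. So
$w_{\xi(v)}\subseteq\cl(f[Z_{n+1}])$ for every $n$. But
$\beta_n\in w_{\xi(v)}$ for all large $n$, a contradiction.]

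Thus $f/D$ has a member with range in $E\cup\{0\}$. The order isomorphism of
$E\cup\{0\}$ with an ordinal turns such functions into members of $L[X]$.
Take the one whose image is $<_{L[X]}$-first.
\end{proof}

Related statements about $\HOD$ under $\ZFC$ are due to Goldberg and Poveda
\cite{GoPo}.

\begin{theorem}\label{succ}
$\mu^+$ is regular and is equal to $(\mu^+)^{\HOD_X}$. It is not measurable.
\end{theorem}

\begin{proof}
Let $M=\HOD_X$ and $\delta=(\mu^+)^M$. We apply in $M$ Shelah's theorem on
successors of singular cardinals of uncountable cofinality (\cite{Sh:g}, or
\cite[2.23]{AbMg}). It says that, after thinning
$\langle\mu_i:i<\kappa\rangle$ to a club, there is in $M$ a sequence
$\langle f_\beta:\beta<\delta\rangle$ which is increasing and cofinal in
$(\prod_{i<\kappa}\mu_i^+)^M$ under eventual domination. The cardinals
$\mu_i^+$ are the same in $M$ and $V$, and are regular in $V$. So:
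\begin{enumerate}
\item[$(*)$] there is no $h\in M$ such that for every $\beta<\delta$ we have
$f_\beta(i)\le h(i)<\mu_i^+$ on a club of $i$.
\end{enumerate}
Let $\theta=\cf(\delta)$, computed in $V$. Assume toward a contradiction that
$\theta<\mu$.

\smallskip\noindent
\underline{Case 1}: $\theta\le\kappa$.

Take an increasing sequence $\langle\beta_j:j<\theta\rangle$ cofinal in
$\delta$, and put
\[
h(i)=\sup\{f_{\beta_j}(i):j<\min(\theta,i)\}<\mu_i^+.
\]
Each $f_\beta$ is eventually $\le h$. Suppose that $h'$ comes in the same way
from $\langle\beta'_j:j<\theta\rangle$. For $j<\theta$ there are least
$k(j)<\theta$ and then $i(j)<\kappa$ such that
$f_{\beta_j}(i)<f_{\beta'_{k(j)}}(i)$ for all $i\ge i(j)$. For a club of $i$
we have $k(j),i(j)<i$ whenever $j<\min(\theta,i)$, and then $h(i)\le h'(i)$.
By symmetry $h=h'$ on a club.

So the class of $h$ modulo the club filter is definable from $X$ and
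ordinals. By \ref{canon} it has a member in $M$, contrary to $(*)$.

\smallskip\noindent
\underline{Case 2}: $\kappa<\theta<\mu$.

Put
\[
h(i)=\min\Big\{\sup_{\beta\in C}f_\beta(i):C\text{ is a club of }\delta\Big\}.
\]
Then $h\in M$. Fix a club $C_*$ of $\delta$ of order type $\theta$. It shows
that $h(i)<\mu_i^+$ whenever $\mu_i\ge\theta$. Each minimum is attained by a
subset of $C_*$, and $\cP(C_*)$ is well orderable, so we can choose such a
club $C_i$ for each $i<\kappa$. Their intersection is a club $C$ of $\delta$,
and $f_\beta\le h$ for all $\beta\in C$. This again contradicts $(*)$.

\smallskip
Hence $\theta\ge\mu$, and so $\theta>\mu$ as $\mu$ is singular. Since
$\delta\le\mu^+$, we get $\theta=\delta=\mu^+$.

Finally, $M$ has a sequence $\langle B_\alpha:\alpha<\mu^+\rangle$ of distinct
subsets of $\mu$. A $\mu^+$-complete ultrafilter on $\mu^+$ contains, for each
$\xi<\mu$, either $\{\alpha:\xi\in B_\alpha\}$ or its complement. The
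intersection of these sets has at most one element, so the ultrafilter is
principal.
\end{proof}

\section{Towers of ultrapowers}

The construction in this section uses only a chain condition. The cardinal
$\mu$ need not be singular here.

\begin{hypothesis}\label{hyp}
$M=L[T]$ for a set of ordinals $T$, and in $M$:
\begin{enumerate}
\item[(a)] $\mu$ is an infinite cardinal and $\lambda>\mu$ is strongly
inaccessible;
\item[(b)] every $\lambda$-complete filter on $\lambda$ extends to a
$\lambda$-complete ultrafilter;
\item[(c)] $\bbB$ is a complete Boolean algebra with the $\mu^+$-c.c.
\end{enumerate}
We work in $M$, which satisfies $\ZFC$, until we pass to a generic extension.
\end{hypothesis}

\begin{definition}
1) $\cU$ is the set of $\lambda$-complete ultrafilters on $\lambda$,
including the principal ones. For $U\in\cU$ let $\bbB_U={}^\lambda\bbB/U$ be
the ultrapower.

\noindent 2) For $W,U\in\cU$ we write $\pi:W\to U$ when $\pi$ is a function
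from $\lambda$ to $\lambda$ and $\pi^{-1}[E]\in W$ for all $E\in U$. Then
$\pi^*:\bbB_U\to\bbB_W$ is the embedding $[f]_U\mapsto[f\circ\pi]_W$.
\end{definition}

\begin{observation}\label{los}
1) In $\bbB_U$, joins and meets of fewer than $\lambda$ elements exist and are
computed coordinatewise.

\noindent 2) $\bbB_U$ has the $\mu^+$-c.c.\ and is complete.

\noindent 3) Each $\pi^*$ is a complete embedding.
\end{observation}

\begin{proof}
Part (1) follows from $\lambda$-completeness. So does the chain condition,
since an antichain of size $\mu^+$ would give one in $\bbB$ at almost every
coordinate. By the chain condition, every subset of $\bbB_U$ has the same
upper bounds as one of its subsets of size $\le\mu$. With part (1) this gives
completeness and part (3).
\end{proof}

\begin{definition}
Let $\pi:W\to U$.

\noindent 1) For $p\in\bbB_W$, let $\pr_\pi(p)$ be the least $b\in\bbB_U$ with
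$p\le\pi^*(b)$.

\noindent 2) If $g$ is an $M$-generic ultrafilter on $\bbB_W$, let
$\pi(g)=(\pi^*)^{-1}[g]$. This is an $M$-generic ultrafilter on $\bbB_U$, and
$p\in g$ implies $\pr_\pi(p)\in\pi(g)$. Note that
$(\pi\circ\sigma)(g)=\pi(\sigma(g))$.
\end{definition}

The next lemma is the main point. It amalgamates many ultrapowers over one
base, using $\mu$ copies of each, so that the copies of a given condition
fill out its projection.

\begin{lemma}\label{amalg}
Let $U\in\cU$ and let $I$ be a non-empty set with $|I|<\lambda$. For $t\in I$
let $\pi_t:U_t\to U$ and $p_t\in\bbB_{U_t}$. Then there are $W\in\cU$,
$\sigma:W\to U$ and $\sigma_{t,\xi}:W\to U_t$ (for $t\in I$, $\xi<\mu$) such
that:
\begin{enumerate}
\item[(a)] $\pi_t\circ\sigma_{t,\xi}=\sigma$ for all $t$ and $\xi$;
\item[(b)] $\bigvee_{\xi<\mu}\sigma_{t,\xi}^*(p_t)=\sigma^*(\pr_{\pi_t}(p_t))$
for all $t$.
\end{enumerate}
\end{lemma}

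\begin{proof}
Let $p_t=[f_t]$ and $\pr_{\pi_t}(p_t)=[h_t]$. After changing $f_t$ on a null
set we have $f_t(y)\le h_t(\pi_t(y))$ for every $y<\lambda$. Let $Z$ be the
set of tuples $(z,\langle y_{t,\xi}:t\in I,\xi<\mu\rangle)$ of ordinals below
$\lambda$ such that
\[
\pi_t(y_{t,\xi})=z\quad\text{and}\quad
\bigvee_{\xi<\mu}f_t(y_{t,\xi})=h_t(z)\qquad\text{for all }t,\xi.
\]
As $\lambda$ is inaccessible, $|Z|\le\lambda$. For
$\bar E=\langle E_t:t\in I\rangle$ with $E_t\in U_t$, let $Z_{\bar E}$ be the
set of tuples in $Z$ with $y_{t,\xi}\in E_t$ for all $t,\xi$.
\begin{enumerate}
\item[$(*)$] $Z_{\bar E}\ne\emptyset$.
\end{enumerate}
[Why? Put $h'_t(z)=\bigvee\{f_t(y):y\in E_t,\ \pi_t(y)=z\}$, so
$h'_t\le h_t$. For $y\in E_t$ we have $f_t(y)\le h'_t(\pi_t(y))$, so
$p_t\le\pi_t^*([h'_t])$. By the minimality of the projection,
$[h'_t]=[h_t]$. Also $\pi_t[E_t]\in U$. Since $|I|<\lambda$, there is one $z$
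such that $z\in\pi_t[E_t]$ and $h'_t(z)=h_t(z)$ for all $t\in I$. By the
$\mu^+$-c.c., the join defining $h'_t(z)$ is attained on a non-empty set of at
most $\mu$ ordinals $y$. List these, with repetitions, as
$\langle y_{t,\xi}:\xi<\mu\rangle$.]

Each $U_t$ is $\lambda$-complete, so the sets $Z_{\bar E}$ generate a
$\lambda$-complete filter on $Z$. Fix a map $e$ from $\lambda$ onto $Z$. By
\ref{hyp}(b), some $W\in\cU$ contains all the sets $e^{-1}[Z_{\bar E}]$. Let
$\sigma(\alpha)$ and $\sigma_{t,\xi}(\alpha)$ be the coordinates $z$ and
$y_{t,\xi}$ of $e(\alpha)$. The choice of $W$ gives
$\sigma_{t,\xi}:W\to U_t$. Clause (a) holds by the definition of $Z$, and
hence $\sigma:W\to U$. Clause (b) holds at every coordinate, so it holds in
$\bbB_W$ by \ref{los}(1).
\end{proof}

\begin{definition}\label{Q}
1) A condition in $\bbQ$ is a sequence
\[
q=(U_0,\pi_0,U_1,\dots,\pi_{n-1},U_n,p)
\]
with $U_k\in\cU$, $\pi_k:U_{k+1}\to U_k$ and $p\in\bbB_{U_n}\setminus\{0\}$.
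We write $n(q)=n$, $U_q=U_n$ and $p_q=p$, and call the rest of $q$ its
\emph{tower}. For $k\le m\le n$, let $\pi_{m,k}:U_m\to U_k$ be the composition
of the maps in the tower.

\noindent 2) A condition $q'$ is stronger than $q$ if its tower end-extends
that of $q$ (or equals it) and $p_{q'}\le\pi_{n(q'),n(q)}^*(p_q)$.

\noindent 3) If $\sigma:W\to U_q$ and $0\ne p\le\sigma^*(p_q)$, then
$q^\frown(\sigma,W,p)$ is the extension of $q$ that adds $\sigma,W$ to the
tower and has $p$ as its last entry.
\end{definition}

Let $K\subseteq\bbQ$ be generic over $M$. It determines an infinite tower
$\langle U_n,\pi_n:n<\omega\rangle$. Let $G_n$ be the set of $b\in\bbB_{U_n}$
such that $p_q\le\pi^*_{n(q),n}(b)$ for some $q\in K$ with $n(q)\ge n$.
Complete embeddings preserve maximal antichains, so by density $G_n$ is an
$M$-generic ultrafilter. Also $\pi_{m,n}(G_m)=G_n$ for $m\ge n$.

\begin{definition}
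In $M[K]$ let $r_n=(U_n,G_n)$, and let
\[
R=\{(U,\pi(G_n)):n<\omega,\ U\in\cU,\ \pi\in M,\ \pi:U_n\to U\}.
\]
Let $N=L(T,R)$ be the least inner model of $\ZF$ that has $T$ and $R$ as
elements. For $r\in R$, let $\OD_r$ be the class of sets definable in $N$ from
ordinals and $T,R,r$.
\end{definition}

\begin{observation}\label{od}
1) $R$ is determined by any tail of the tower, together with the filters
$G_n$ on that tail.

\noindent 2) If $(W,g)\in R$ and $\pi:W\to U$ is in $M$, then
$(U,\pi(g))\in R$ and $\OD_{(U,\pi(g))}\subseteq\OD_{(W,g)}$.

\noindent 3) $N=\bigcup_{n<\omega}\OD_{r_n}$. Each $\OD_r$ has a canonical
well ordering, definable in $N$ from $T,R,r$.
\end{observation}

\begin{proof}
Part (1) holds because $\pi(G_n)=(\pi\circ\pi_{m,n})(G_m)$. Part (2) holds
because every member of $M=L[T]$ is definable in $N$ from $T$ and an ordinal.
Every set in $N$ is definable there from ordinals, $T$, $R$ and finitely many
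members of the transitive closure of $R$. By part (2) these members all lie in
a single $\OD_{r_n}$, which gives part (3).
\end{proof}

\begin{lemma}\label{hom}
For every formula $\varphi$ there is a function
$(a,U)\mapsto b_\varphi(a,U)\in\bbB_U$, definable in $M$, such that for every
generic $K$, every $a\in M$ and every $(U,g)\in R$,
\[
N\models\varphi(a,R,(U,g))\iff b_\varphi(a,U)\in g.
\]
\end{lemma}

\begin{proof}
Fix $a$ and $U$. Let $Y_0$ be the set of pairs $(q,\pi)$ such that
$\pi:U_q\to U$ and
\[
q\Vdash\text{``}\dot N\models\varphi(a,\dot R,(U,\pi(\dot G_{n(q)})))\text{''}.
\]
Define $Y_1$ in the same way using $\neg\varphi$. Let
$b=b_\varphi(a,U)=\bigvee\{\pr_\pi(p_q):(q,\pi)\in Y_0\}$.
\begin{enumerate}
\item[$(*)$] If $(q_0,\rho_0)\in Y_0$ and $(q_1,\rho_1)\in Y_1$, then
$\pr_{\rho_0}(p_{q_0})\wedge\pr_{\rho_1}(p_{q_1})=0$.
\end{enumerate}
[Why? Suppose not, and apply \ref{amalg} to the maps $\rho_\ell$ and the
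conditions $p_{q_\ell}$, for $\ell\in I=\{0,1\}$. By clause (b) there, we can
find $\xi_0,\xi_1<\mu$ with
\[
p:=\sigma_{0,\xi_0}^*(p_{q_0})\wedge\sigma_{1,\xi_1}^*(p_{q_1})\ne0.
\]
Let $q'_\ell=q_\ell{}^\frown(\sigma_{\ell,\xi_\ell},W,p)$. These two conditions
end with the same ultrafilter $W$ and the same $p$. So exchanging the parts of
the towers that precede $W$ is an isomorphism between the cones of $\bbQ$
below $q'_0$ and below $q'_1$.

Let $K_0\ni q'_0$ be generic, and let $K_1\ni q'_1$ correspond to it. From $W$
on, the two towers are the same and carry the same filters. By \ref{od}(1) they
give the same $R$, hence the same $N$. Let $G$ be their common filter on
$\bbB_W$. By clause (a) of \ref{amalg}, for both $\ell=0$ and $\ell=1$ the
value of $\rho_\ell(\dot G_{n(q_\ell)})$ under $K_\ell$ is
$\rho_\ell(\sigma_{\ell,\xi_\ell}(G))=\sigma(G)$. So $N$ satisfies both
$\varphi(a,R,(U,\sigma(G)))$ and its negation, which is absurd.]

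Now let $K$ be generic and $g=\rho(G_n)$, where $\rho:U_n\to U$. Some $q\in K$
with $n(q)\ge n$ decides whether $N\models\varphi(a,R,(U,\rho(G_n)))$. Put
$\pi=\rho\circ\pi_{n(q),n}$. Then $g=\pi(G_{n(q)})$, so $\pr_\pi(p_q)\in g$.
If $\varphi$ holds then $(q,\pi)\in Y_0$, so $b\in g$. If it fails then
$(q,\pi)\in Y_1$, so $\pr_\pi(p_q)\wedge b=0$ by $(*)$, and $b\notin g$.
\end{proof}

\begin{theorem}\label{model}
1) A set of ordinals is in $\OD_{r_n}$ iff it is in $M[G_n]$. Hence the sets
of ordinals in $N$ are exactly those in $\bigcup_{n<\omega}M[G_n]$.

\noindent 2) $N\models\AC_\nu$ for every $\nu<\lambda$.
\end{theorem}

\begin{proof}
1) Every member of $M[G_n]$ is the value under $G_n$ of a name in $M$, so it
is in $\OD_{r_n}$. Conversely, let $Y\subseteq\gamma$ be in $\OD_{r_n}$. By
\ref{hom} there is a sequence $\langle b_\alpha:\alpha<\gamma\rangle\in M$
with $Y=\{\alpha:b_\alpha\in G_n\}$. So $Y\in M[G_n]$.

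2) We may assume $\nu>0$. If the statement fails, then by \ref{od}(3) some
condition $q$ forces the following, for a fixed formula $\varphi$, a fixed
$a\in M$ and $n=n(q)$:
\begin{quote}
$\varphi$ defines in $N$, from $a$, $R$ and $r_n$, a sequence
$\langle Y_i:i<\nu\rangle$ of non-empty sets which has no choice function.
\end{quote}
Let $U=U_q$. For $i<\nu$ and $\pi:W\to U$, consider the following statement
about a pair $(W,g)\in R$:
\begin{quote}
$\varphi$ defines, from $a$, $R$ and $(U,\pi(g))$, a sequence whose $i$-th
term has a member in $\OD_{(W,g)}$.
\end{quote}
Let $b(i,W,\pi)\in\bbB_W$ be the element that \ref{hom} attaches to this
statement.
\begin{enumerate}
\item[$(*)_1$] For each $i<\nu$ we have
$p_q\le\bigvee\{\pr_\pi(b(i,W,\pi)):W\in\cU,\ \pi:W\to U\}$.
\end{enumerate}
[Why? Otherwise some non-zero $p\le p_q$ is disjoint from all these
projections. Take a generic $K$ containing the condition obtained from $q$ by
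replacing $p_q$ with $p$. By \ref{od}, the set $Y_i$ has a member in
$\OD_{r_m}$ for some $m\ge n$. So $b(i,U_m,\pi_{m,n})\in G_m$, and its
projection is in $G_n$. But $p\in G_n$ too, a contradiction.]

By the $\mu^+$-c.c.\ we can choose in $M$ maps $\pi_{i,\eta}:W_{i,\eta}\to U$,
for $i<\nu$ and $\eta<\mu$, such that the elements
$b_{i,\eta}=b(i,W_{i,\eta},\pi_{i,\eta})$ satisfy
$p_q\le\bigvee_{\eta<\mu}\pr_{\pi_{i,\eta}}(b_{i,\eta})$ for every $i$. Apply
\ref{amalg} to them, with $I=\nu\times\mu$. We get $\sigma:W\to U$ and maps
$\sigma_{i,\eta,\xi}:W\to W_{i,\eta}$ with
$\pi_{i,\eta}\circ\sigma_{i,\eta,\xi}=\sigma$ and
\begin{enumerate}
\item[$(*)_2$] $\sigma^*(p_q)\le
\bigvee_{\eta,\xi<\mu}\sigma^*_{i,\eta,\xi}(b_{i,\eta})$ for every $i<\nu$.
\end{enumerate}
Let $K$ be generic with $q^\frown(\sigma,W,\sigma^*(p_q))\in K$, and fix
$i<\nu$. By $(*)_2$ there are $\eta,\xi$ with
$\sigma^*_{i,\eta,\xi}(b_{i,\eta})\in G_{n+1}$. Put
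$g=\sigma_{i,\eta,\xi}(G_{n+1})$. Then
\[
(W_{i,\eta},g)\in R,\qquad b_{i,\eta}\in g,\qquad
\pi_{i,\eta}(g)=\sigma(G_{n+1})=G_n.
\]
By the choice of $b_{i,\eta}$, the set $Y_i$ has a member in
$\OD_{(W_{i,\eta},g)}$, and this class is included in $\OD_{r_{n+1}}$.

So every $Y_i$ meets $\OD_{r_{n+1}}$. The canonical well ordering of that
class gives a choice function in $N$, contrary to what $q$ forces.
\end{proof}

\section{The first failure}

We need an algebra which adds very many subsets of a singular cardinal and no
bounded ones. We get it as a quotient of a standard forcing for the failure of
the singular cardinals hypothesis, by moving all the bounded sets into the
ground model.

\begin{claim}\label{prep}
Under the assumptions of \ref{main}, some generic extension has an inner model
$M=L[T]$ in which \ref{hyp} holds and in addition:
\begin{enumerate}
\item[(a)] $\mu$ is a strong limit cardinal of cofinality $\kappa$;
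\item[(b)] $\bbB$ adds no bounded subset of $\mu$;
\item[(c)] there are functions $x_\alpha:\mu\to\bbB$, for $\alpha<\lambda$,
such that $\bigvee_{\xi<\mu}(x_\alpha(\xi)\mathbin{\triangle}x_\beta(\xi))=1$
whenever $\alpha\ne\beta$.
\end{enumerate}
\end{claim}

\begin{proof}
We use two known results.
\begin{enumerate}
\item[$\bullet_1$] (Laver \cite{La}) A forcing of size $\mu$, which can be
taken to add no $\kappa$-sequences, makes the supercompactness of $\mu$
indestructible by $\mu$-directed closed forcing.
\item[$\bullet_2$] (Magidor \cite{Mg}; see also \cite[\S5]{Gi}) If $\mu$ is
supercompact and $\kappa<\mu$ is regular and uncountable, then some
$\mu^+$-c.c.\ forcing preserves cardinals and makes $\mu$ a strong limit
cardinal of cofinality $\kappa$.
\end{enumerate}
Let $V_0$ be the extension given by $\bullet_1$. Forcing of size below
$\lambda$ preserves strong compactness \cite[Ch.~21]{Je03}, so $\lambda$ is
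strongly compact in $V_0$. Over $V_0$, add $\lambda$ Cohen subsets of $\mu$.
Then $\mu$ is still supercompact, and we apply $\bullet_2$. The result $V_1$ is
a $\mu^+$-c.c.\ extension of $V_0$ in which (a) holds and $2^\mu\ge\lambda$.

In $V_1$ choose $X\subseteq\mu$ which codes a list of the bounded subsets of
$\mu$ and a cofinal $\kappa$-sequence. Let $M_0=V_0[X]$. By the intermediate
model theorem \cite[Ch.~15]{Je03}, $M_0$ is the extension of $V_0$ by the
complete subalgebra generated by the $\mu$ Boolean values
$\|\xi\in\dot X\|$. By the $\mu^+$-c.c., this subalgebra has size at most
$(2^\mu)^{V_0}<\lambda$. So $\lambda$ is strongly compact in $M_0$, and
clearly (a) holds there.

The model $V_1$ is a generic extension of $M_0$ by the quotient algebra
$\bbB$, which has the $\mu^+$-c.c.\ in $M_0$ \cite[Ch.~16]{Je03}. It has the
same bounded subsets of $\mu$ as $M_0$, and it has $\lambda$ distinct subsets
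of $\mu$. Restricting $\bbB$ below a condition, we may assume that both facts
are forced. This gives (b). If $\dot B_\alpha$ ($\alpha<\lambda$) are forced to
be distinct subsets of $\mu$, then $x_\alpha(\xi)=\|\xi\in\dot B_\alpha\|$
gives (c).

Finally, for large enough $\chi$, all the required properties are statements
about $\cH(\chi)^{M_0}$. Let $T\in M_0$ be a set of ordinals coding this
structure, and let $M=L[T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $M$ and $\bbB$ be as in \ref{prep}. Force with $\bbQ$, and let $N$ be the
model of \S2. Clause (d) is \ref{model}(2).
\begin{enumerate}
\item[$(*)_1$] No $\bbB_U$ adds a bounded subset of $\mu$.
\end{enumerate}
[Why? A complete algebra adds no subset of $\nu$ iff
\[
\bigvee_{s\subseteq\nu}\Big(\bigwedge_{\xi\in s}b_\xi\wedge
\bigwedge_{\xi\in\nu\setminus s}-b_\xi\Big)=1
\]
for all $\langle b_\xi:\xi<\nu\rangle$. For $\nu<\mu$ this law holds in
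$\bbB$, and it involves fewer than $\lambda$ terms. So it holds in $\bbB_U$ by
\ref{los}(1).]
\begin{enumerate}
\item[$(*)_2$] Each $M[G_n]$ has the same cofinalities as $M$, and the same
$\omega$-sequences of ordinals.
\end{enumerate}
[Why? Regular cardinals below $\mu$ are preserved by $(*)_1$, and those above
$\mu$ by the $\mu^+$-c.c. In particular $\cf(\mu)=\kappa$ in $M[G_n]$. By the
chain condition, an $\omega$-sequence of ordinals in $M[G_n]$ has its range
inside a set in $M$ of size $\mu$. A bijection in $M$ between this set and
$\mu$ turns it into an $\omega$-sequence in $\mu$. That sequence is bounded, so
it is in $M$ by $(*)_1$.]

By \ref{model}(1), the model $N$ has the same cofinalities, the same bounded
subsets of $\mu$ and the same countable sets of ordinals as $M$. Since
$M\subseteq N$ satisfies choice, clauses (a) and (c) follow.
\begin{enumerate}
\item[$(*)_3$] For infinitely many $m$, some subset of $\mu$ in $M[G_{m+1}]$
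is not in $M[G_m]$.
\end{enumerate}
[Why? We use a density argument. Let $q\in\bbQ$, $m=n(q)$ and $U=U_q$. By
\ref{hyp}(b) there is a non-principal $U'\in\cU$. Identify $\lambda\times\lambda$
with $\lambda$, and let $W\in\cU$ be the product ultrafilter
\[
E\in W\iff\{z:\{\alpha:(z,\alpha)\in E\}\in U'\}\in U.
\]
Let $\pi:W\to U$ be the projection to the first coordinate. For $\xi<\mu$ let
$x(\xi)\in\bbB_W$ be the class of the function $(z,\alpha)\mapsto x_\alpha(\xi)$.

Let $y:\mu\to\bbB_U$ be any function in $M$, with $y(\xi)=[y_\xi]$. For fixed
$z$, the elements
\[
d_{z,\alpha}=\bigwedge_{\xi<\mu}-\big(x_\alpha(\xi)\mathbin{\triangle}y_\xi(z)\big)
\qquad(\alpha<\lambda)
\]
are pairwise disjoint, by \ref{prep}(c). So at most $\mu$ of them are non-zero,
and $d_{z,\alpha}=0$ for $U'$-almost all $\alpha$. By \ref{los}(1),
\[
\bigvee_{\xi<\mu}\big(x(\xi)\mathbin{\triangle}\pi^*(y(\xi))\big)=1
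\quad\text{in }\bbB_W.
\]
Every subset of $\mu$ in $M[G_m]$ has the form $\{\xi:y(\xi)\in G_m\}$ for such
a $y$. Hence $q^\frown(\pi,W,\pi^*(p_q))$ forces that
$\{\xi:x(\xi)\in G_{m+1}\}\notin M[G_m]$.]

Suppose that $N$ has a well ordering of $\cP(\mu)$. By \ref{od}(3) it lies in
some $\OD_{r_n}$. Then every subset of $\mu$ in $N$ is definable from this well
ordering and an ordinal, so it is in $\OD_{r_n}$. By \ref{model}(1) it is in
$M[G_n]$. This contradicts $(*)_3$, and proves clause (b). Clause (e) now
follows by applying \ref{equiv} in $N$.
\end{proof}

\begin{conclusion}\label{conseq}
Let $N$ be as in \ref{main}.

\noindent 1) In $N$, the conclusions of \ref{sh2}(2) and \ref{sh2}(3) fail for
$\kappa$ and $\mu$, although $\Ax_4$ holds and $\cP(\cP(\kappa))$ is well
orderable.

\noindent 2) In every model of $\ZF+\DC$ that extends $N$ transitively,
$\kappa$ has countable cofinality. So for $\kappa=\omega_1$, dependent choice
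cannot be restored without collapsing $\omega_1$.
\end{conclusion}

\begin{proof}
1) By \ref{LX} and \ref{equiv}, $\cP(\cP(\kappa))$ is well orderable in $N$
and $[\mu]^\kappa$ is not.

A member of ${\rm Fil}^4_{\aleph_1}(\kappa)$ consists of two filters on
$\kappa$, a subset of $\kappa$, and a function from $\kappa$ into an ordinal
of size at most $2^\kappa$ \cite[\S1]{Sh:835}. So this index set is well
orderable in $N$. If the conclusion of \ref{sh2}(2) held, then all the partial
functions in it would form a well ordered set. Each $f_B$, for
$B\subseteq\mu$, would extend one of them with unbounded domain, and such a
function determines $B$. This would well order $\cP(\mu)$.

2) By \ref{main}(e), $N$ has a non-empty set of functions from $\kappa$ to
$\mu$ with no minimal member under eventual domination. In the larger model,
$\DC$ gives $f_n$ and $i_n<\kappa$, for $n<\omega$, such that
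$f_{n+1}(i)<f_n(i)$ whenever $i_n\le i<\kappa$. There is no descending sequence
of ordinals, so the $i_n$ are cofinal in $\kappa$.
\end{proof}

\section{Concluding remarks}

In contrast with parts (2) and (3) of \ref{sh2}, part (1) needs no dependent
choice at all.

\begin{claim}\label{reg}
{\rm [$\ZF$]} Let $\nu$ be a cardinal of cofinality $\aleph_0$ such that
$\hrtg(\cP(\alpha))<\nu$ for all $\alpha<\nu$. If ${}^\omega\nu$ is well
orderable, of cardinality $\chi$, then $\cf(\chi)>\nu$. Hence $\Ax_4$ implies
that there is a proper class of regular cardinals.
\end{claim}

\begin{proof}
Let $B$ be a set of ordinals which codes a bijection from $\chi$ onto
${}^\omega\nu$, and a cofinal subset of $\chi$ of order type $\cf(\chi)$. For
$\alpha<\nu$, the cardinal $(2^{|\alpha|})^{L[B]}$ injects into $\cP(\alpha)$,
so it is below $\hrtg(\cP(\alpha))$. Thus in $L[B]$, $\nu$ is a strong limit
cardinal of countable cofinality, and $2^\nu=\nu^{\aleph_0}=\chi$. By K\"onig's
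theorem in $L[B]$ we get $\cf(\chi)=\cf^{L[B]}(\chi)>\nu$.

For the last sentence, iterating $\alpha\mapsto\hrtg(\cP(\alpha))$ $\omega$
times produces arbitrarily large such $\nu$. Under $\Ax_4$ the set
${}^\omega\nu$ is well orderable, and $\cf(\chi)$ is always regular.
\end{proof}

\begin{remark}\label{all}
With $\DC$, the axiom $\Ax_4$ makes the successor of \emph{every} singular
cardinal $\nu$ regular. This is asked in \cite[\S(0A)]{Sh:1005}, but it follows
quickly from a result of Larson and Shelah.

By \cite[3.2]{LrSh:925}, under $\DC+\Ax_4$ there is a sequence
$\bar e=\langle e_\delta:\delta<\nu^{++}\text{ limit}\rangle$ with $e_\delta$
cofinal in $\delta$ and $\otp(e_\delta)<\cf(\delta)^+$. Let
$\delta=(\nu^+)^{L[\bar e]}$. As $\delta$ is regular in $L[\bar e]$, we have
$\otp(e_\delta)=\delta>\nu$, so $\cf(\delta)\ge\nu$. As $\nu$ is singular,
$\cf(\delta)=\delta=\nu^+$.
\end{remark}

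\begin{question}
1) Is $\DC$ needed in \ref{all}? Under $\oplus_\nu$ it is not, by \ref{succ}.

\noindent 2) Can the bound $\nu^{+\nu}$ in \ref{zf}(1) be raised to the first
weakly inaccessible cardinal above $\nu$?

\noindent 3) Can choice first fail at $\beth_{\omega_1}$, so that
$V_{\omega_1}$ is well orderable and $V_{\omega_1+1}$ is not? By \ref{gh},
$\beth_{\omega_1}$ would have to be a fixed point of the aleph function.

\noindent 4) What is the exact consistency strength of a first failure of
choice at a singular cardinal of uncountable cofinality?
\end{question}

\end{document}
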